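\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}\quad}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\quad}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the stability and asymptotic stability\\
of sums of $N$ solitons for subcritical gKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Martel, Merle and Tsai on the stability and
asymptotic stability of $N$ ordered solitons of $u_t+(u_{xx}+u^p)_x=0$, $p=2,3,4$, under
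$H^1$ perturbations. Stability follows from one coercive Lyapunov functional, with no
modulation of the speeds. Asymptotic stability follows from Martel's dual virial identity,
regularized by an operator that commutes with the dual flow. The only results quoted are
global well-posedness and Weinstein's coercivity inequality for one soliton.
\end{abstract}

\section{Introduction}

We study the generalized Korteweg--de Vries equations
\begin{equation}\label{gkdv}
u_t+(u_{xx}+u^p)_x=0,\quad (t,x)\in\R\times\R,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
in the subcritical cases $p=2,3,4$. By Kenig, Ponce and Vega \cite{KPV}, each $u_0\in H^1$
gives rise to a global solution $u\in C(\R,H^1)$, along which
\[
\int u^2\qquad\text{and}\qquad E(u)=\frac12\int u_x^2-\frac1{p+1}\int u^{p+1}
\]
are constant. The solitons are the solutions $Q_c(x-ct)$, $c>0$, where
\[
Q_c(x)=\Big(\frac{(p+1)c}{2}\,\sech^2\Big(\frac{p-1}2\sqrt c\,x\Big)\Big)^{\frac1{p-1}},
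\qquad Q_c''+Q_c^p=cQ_c .
\]

Let us review what is known about their stability, and by which methods.

\smallskip
-- \emph{Stability.} For one soliton, it is due to Benjamin \cite{Be}, Bona \cite{Bo} and
Weinstein \cite{W86}. For $p=2$, Maddocks and Sachs \cite{MS} treated the $N$-solitons in
$H^N$. Martel, Merle and Tsai \cite{MMT} obtained the stability in $H^1$ of sums of
solitons, by combining the energy with the almost monotonicity of the mass to the right of a
moving point. They modulate $2N$ parameters, and a resummation argument shows that the
speeds vary only to second order. This scheme is also followed in \cite{MMref,GTT}.

\smallskip
-- \emph{Asymptotic stability by rigidity.} After the work of Pego and Weinstein \cite{PW} in
weighted spaces, Martel and Merle \cite{MM01} reached the energy space by constructing a
limiting solution and classifying it through a Liouville theorem. The proof in \cite{MMT}
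relies on that theorem. The rigidity argument was simplified and extended in
\cite{Ma,MM08}, thanks to a virial identity for the dual linearized equation.

\smallskip
-- \emph{Asymptotic stability by direct estimates.} In \cite{MM05} (see also \cite{MMref}),
Martel and Merle show directly that a local norm of the remainder is square integrable in
time. They need the positivity of a specific quadratic form, established in \cite{MM01} for
$p=2,3,4$ from the explicit expression of the soliton. Cuccagna and Maeda \cite{CM} replace
this positivity by Kato smoothing estimates, built on Jost functions. For other equations,
direct proofs couple a first virial estimate with a second one on a transformed and
regularized variable; see Kowalczyk, Martel and Mu\~noz \cite{KMM} and Holmer and Malik
\cite{HM}.

\medskip
The purpose of this paper is to give a simpler proof of the main result of \cite{MMT}.

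\begin{theorem}[Martel, Merle and Tsai]\label{main}
Fix $p\in\{2,3,4\}$ and speeds $0<c_1^0<\dots<c_N^0$. One can find
$\gamma_0,A_0,L_0,\alpha_0>0$ with the following property. Suppose that $L>L_0$,
$\alpha<\alpha_0$, and that $u_0\in H^1(\R)$ satisfies
\begin{equation}\label{data}
\Big\|u_0-\sum_{j=1}^NQ_{c_j^0}(\cdot-x_j^0)\Big\|_{H^1}\le\alpha,
\qquad x_j^0>x_{j-1}^0+L\quad(2\le j\le N).
\end{equation}
Then there are $C^1$ functions $x_1(t),\dots,x_N(t)$ for which the solution of \eqref{gkdv}
satisfies:

{\rm(i)} Stability. For all $t\ge0$,
\[
\Big\|u(t)-\sum_{j=1}^NQ_{c_j^0}(\cdot-x_j(t))\Big\|_{H^1}\le A_0\big(\alpha+e^{-\gamma_0L}\big).
\]

{\rm(ii)} Asymptotic stability. For some $c_j^{+\infty}$ with
$|c_j^{+\infty}-c_j^0|\le A_0(\alpha+e^{-\gamma_0L})$, as $t\to+\infty$,
\[
\Big\|u(t)-\sum_{j=1}^NQ_{c_j^{+\infty}}(\cdot-x_j(t))\Big\|_{L^2(x>c_1^0t/10)}\to0,
\qquad \dot x_j(t)\to c_j^{+\infty}.
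\]
\end{theorem}

\noindent{\bf Remark 1.}\quad Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and
the norm of $L^2(\R)$, and let $\cL_c=-\partial_x^2+c-pQ_c^{p-1}$, so that $\cL_cQ_c'=0$.
Apart from \cite{KPV}, we quote only Weinstein's inequality (\cite{W85}, Proposition 2.9 and
its proof; \cite{W86}): \emph{the form $(\cL_cv,v)$ is bounded below by a positive multiple of
$\|v\|_{H^1}^2$ on the functions $v\in H^1$ orthogonal to $Q_c$ and $Q_c'$.} Splitting off the
components along $Q_c$ and $Q_c'$, we get $\lambda>0$ such that, for
$c\in\{c_1^0,\dots,c_N^0\}$ and all $v\in H^1$,
\begin{equation}\label{wein}
(\cL_cv,v)\ge\lambda\|v\|_{H^1}^2-\lambda^{-1}\big((v,Q_c)^2+(v,Q_c')^2\big).
\end{equation}
No Liouville theorem, weak continuity of the flow, Jost function or other spectral
information is needed.

\medskip
We now describe the two ideas of the proof, and their sources.

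For (i), let $I_j$ be the excess of mass to the right of a line running between the solitons
$j-1$ and $j$. As in \cite{MMT}, $I_j$ is almost nonincreasing in time. The known functional
$2E+\sum(c_j^0-c_{j-1}^0)I_j$ (see \cite{MMT,MMref,GTT}) has $N$ negative directions at the
sum of solitons. We add to it a large multiple of $\sum I_j^2$, which removes them. Such a
penalty is classical for conserved constraints (the augmented Lagrangian, see \cite{MS,St}).
The point here is that it also works for constraints which are merely monotone, since
$s\mapsto(c_j^0-c_{j-1}^0)s+Ks^2$ is increasing near $0$ however large $K$ is. Thus the speeds
need not be modulated or estimated (\S3).

For (ii), we follow the two-virial strategy of \cite{KMM}, localizing the remainder first as
in \cite{CM,HM}. If $\eta_t=\partial_x\cL\eta$, then $v=\cL\eta$ solves the dual equation
$v_t=\cL\partial_xv$, for which Martel \cite{Ma} found a monotone quantity. But $\cL\eta$ lies
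only in $H^{-1}$. The usual remedy is to apply $(1-\gamma\partial_x^2)^{-1}$ with $\gamma$
small \cite{KM,KMM,HM}. This creates commutators, and absorbing them requires weighted
coercivity estimates. We take instead
\[
v=(M-\cL\partial_x)^{-1}\cL\eta ,
\]
with $M$ a fixed large number. This function is in $H^2$ and solves the dual equation
\emph{exactly}. As there is no commutator to absorb, it suffices to know where Martel's
dissipation vanishes, and Rellich's theorem does the rest (\S4.1). The passage from the
resulting time integrability to convergence on a half-line (\S4.2) is in the spirit of
\cite{MM05,MMref}.

We have not found these two devices, the penalization of monotone masses and the commuting
regularization, in earlier work.

\section{Solutions near a sum of $N$ solitons}

\subsection{Notation and decomposition}

Set
\[
c_0^0=0,\qquad d_j=c_j^0-c_{j-1}^0,\qquad \sigma=\frac1{20}\min_jd_j,\qquad
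\rho(x)=e^{-\sqrt\sigma|x|/4}.
\]
For $c\in[\sigma,2c_N^0]$, the functions $Q_c$, $\partial_cQ_c$ and their $x$-derivatives of
order at most $4$ are $O(\rho^3)$, and $(\partial_cQ_c,Q_c)\ge1/C$ because
$\|Q_c\|^2=c^{\frac{5-p}{2(p-1)}}\|Q_1\|^2$.

The proof has one small parameter $\ka$, with $0<\ka\le\min(1,\sqrt\sigma/8)$. \emph{The
constants $C$ and those implicit in $O(\cdot)$ depend only on $p$ and the $c_j^0$, and not on
$\ka$.} We decrease $\ka$ finitely many times in terms of these constants. Then $\alpha_0$ is
taken small and $L_0$ large in terms of $\ka$. Let
\[
\zeta(x)=\sech(\ka x),\qquad \psi(x)=\tfrac12(1+\tanh\ka x),\qquad \gamma_0=\ka/4,\qquad
\omega(t)=e^{-2\ka(L/4+\sigma t)} .
\]
Then $\rho\le\zeta^2$, $\omega(0)=e^{-2\gamma_0L}$ and $\int_0^\infty\omega\le C\omega(0)/\ka$.
We assume $L\ge4$ and $\omega(0)\le\ka$.

From now on, $u$ is a solution satisfying \eqref{data}. Given positions $x_j(t)$, we write
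\[
U_j=Q_{c_j^0}(x-x_j(t)),\qquad U=\sum_{j=1}^NU_j,\qquad w=u-U,\qquad \rho_j=\rho(x-x_j(t)).
\]
The next lemma is a routine use of the implicit function theorem, carried out in the Appendix.

\begin{lemma}[Choice of the positions]\label{pos}
There are $T^*\in(0,+\infty]$ and $C^1$ functions $x_j$ on $[0,T^*)$ such that
$\|w(0)\|_{H^1}\le C(\alpha+\omega(0))$ and, on $[0,T^*)$,
\begin{gather}
(u,\partial_xU_j)=0,\qquad \|w\|_{H^1}<\ka,\qquad |x_j(t)-x_j^0-c_j^0t|<1+\sigma t,\label{boot}\\
|\dot x_j-c|\le C\big\|\rho_j\,(u-Q_c(\cdot-x_j))\big\|\quad\text{for all }c\in[\sigma,2c_N^0].
\label{xdot}
\end{gather}
If $T^*<+\infty$, then $\|w(t)\|_{H^1}\to\ka$ as $t\uparrow T^*$.
\end{lemma}

As in \cite{GTT}, we separate the solitons by straight lines. Let $\psi_1=1$, $\psi_{N+1}=0$
and
\[
\psi_j=\psi(x-m_j(t)),\qquad
m_j(t)=\tfrac12(x_{j-1}^0+x_j^0)+\tfrac12(c_{j-1}^0+c_j^0)t\qquad(2\le j\le N).
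\]
By the last inequality in \eqref{boot}, both $x_j-m_j$ and $m_j-x_{j-1}$ exceed
$L/4+\sigma t$. Since $\rho\le e^{-2\ka|x|}$, the triangle inequality gives the pointwise bounds
\begin{equation}\label{tails}
\rho_k\rho_j+\rho_k\,\zeta(\cdot-x_j)\le C\omega\quad(k\ne j),\qquad
\rho_k\big(|\psi_j-\mathbf 1_{k\ge j}|+\partial_x\psi_j\big)\le C\omega\quad(\text{all }j,k).
\end{equation}
In particular, a product of profiles of two different solitons is $O(\omega)$ in
$L^1\cap L^\infty$, and \eqref{xdot} gives $|\dot x_j-c_j^0|\le C\ka\le\sigma$.

\subsection{A weighted mass inequality}

The following form of Kato's identity \cite{Ka} will be applied three times: with no soliton,
with one soliton, and with all of them subtracted from $u$.

\begin{lemma}[Weighted mass]\label{kato}
Let $R=\sum_{j\in J}Q_{c_j(t)}(x-x_j(t))$, where $J\subset\{1,\dots,N\}$ may be empty and the
$c_j$ are $C^1$ with values in $[\sigma,2c_N^0]$. Put $z=u-R$ and $S=R_t+(R_{xx}+R^p)_x$. Let
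$g=g_0+g_1\tanh\ka(x-m(t))$, with constants $g_0\in\R$, $g_1>0$, and $m\in C^1$,
$\dot m\ge\sigma$. Then on $[0,T^*)$,
\[
\frac d{dt}\int gz^2\le-\int g_x\Big(3z_x^2+\frac\sigma2z^2\Big)
+C\int\big(g_x(U+R)+|gR_x|\big)z^2-2\int gzS .
\]
\end{lemma}

\begin{proof}
Let $F(R,z)=\int_0^z((R+s)^p-R^p)\,ds$, with partial derivatives $F_R$ and $F_z$. We have
$z_t+z_{xxx}=-(F_z)_x-S$. Multiply by $2gz$, integrate by parts, and use
$F_zz_x=\partial_x[F(R,z)]-F_RR_x$:
\[
\frac d{dt}\int gz^2=\int(g_t+g_{xxx})z^2-3\int g_xz_x^2+2\int g_x(zF_z-F)-2\int gR_xF_R-2\int gzS.
\]
(Since $z\in C_tH^1$ and $z_t+z_{xxx}\in C_tL^2$, this is justified by mollifying $z$ in $x$.)
Now $g_t\le-\sigma g_x$ and $g_{xxx}\le4\ka^2g_x\le\frac\sigma{16}g_x$. Moreover $R$ and $z$ are
bounded and $|z|\le U+R+\ka$, so that $|F_R|\le Cz^2$ and $|zF_z-F|\le C(U+R+\ka)z^2$. The result
follows for $\ka$ small.
\end{proof}

Define
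\[
I_j(t)=\int\psi_ju^2-\sum_{k\ge j}\|Q_{c_k^0}\|^2\qquad(1\le j\le N+1).
\]
Then $I_1$ is constant and $I_{N+1}=0$. For the other $j$, Lemma \ref{kato} with $R=0$,
$g=\psi_j$, together with \eqref{tails}, gives the almost monotonicity used in \cite{MMT}:
\begin{equation}\label{mono}
\dot I_j\le C\omega .
\end{equation}

\subsection{Lower bound for the quadratic form}

\begin{lemma}[Coercivity up to $N$ directions]\label{quad}
On $[0,T^*)$,
\[
H:=\int w_x^2+\Big(\sum_{j=1}^Nd_j\psi_j-pU^{p-1}\Big)w^2
\ge\frac\lambda2\|w\|_{H^1}^2-\frac1\lambda\sum_{j=1}^N(w,U_j)^2-C\omega .
\]
\end{lemma}

\begin{proof}
We use the standard (IMS) localization formula with $\chi_j=(\psi_j-\psi_{j+1})^{1/2}$. We have
$\sum\chi_j^2=1$ and $\sum c_j^0\chi_j^2=\sum d_j\psi_j$. Also $|\partial_x\chi_j|\le\ka\chi_j$.
This follows from $\tanh s-\tanh s'=\sinh(s-s')\sech s\,\sech s'$ if $1<j<N$, and from
$1\pm\tanh s=e^{\pm s}\sech s$ if $j=1$ or $N$. Since $\sum\chi_j\partial_x\chi_j=0$,
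\[
\|w_x\|^2\le\sum_j\|(\chi_jw)_x\|^2=\|w_x\|^2+\sum_j\|w\,\partial_x\chi_j\|^2
\le\|w_x\|^2+\ka^2\|w\|^2 .
\]
By \eqref{tails}, $0\le(1-\chi_j)\rho_j\le(1-\chi_j^2)\rho_j\le C\omega$. Hence
$U^{p-1}=\sum\chi_j^2U_j^{p-1}+O(\omega)$, $(\chi_jw,U_j)=(w,U_j)+O(\omega)$ and, by the
orthogonality in \eqref{boot}, $(\chi_jw,\partial_xU_j)=O(\omega)$. Apply \eqref{wein} to each
$(\chi_jw)(\cdot+x_j)$ with $c=c_j^0$, and sum:
\[
H+\ka^2\|w\|^2+C\omega\ge\lambda\|w\|_{H^1}^2-\frac1\lambda\sum_j(w,U_j)^2 .
\]
It remains to take $\ka^2\le\lambda/2$.
\end{proof}

\section{Proof of the stability}

\begin{proposition}[Uniform bound]\label{apriori}
For all $t\in[0,T^*)$, \ $\|w(t)\|_{H^1}\le C\ka^{-1/2}(\alpha+e^{-\gamma_0L})$.
\end{proposition}

For $\alpha_0$ small and $L_0$ large, this bound is less than $\ka/2$. Thus $T^*=+\infty$ by
Lemma \ref{pos}, and Theorem \ref{main} (i) follows.

\medskip
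\begin{proof}[Proof of Proposition \ref{apriori}]
Consider
\[
\cF(t)=2E(u)-2\sum_{j=1}^NE(Q_{c_j^0})+\sum_{j=1}^N\Big(d_jI_j+\frac1\lambda I_j^2\Big).
\]

\step{Step 1. Coercivity.}
Insert $u=U+w$, and use \eqref{tails} and $\partial_x^2U_j+U_j^p=c_j^0U_j$:
\begin{align}
I_j&=2\sum_{k\ge j}(w,U_k)+\int\psi_jw^2+O(\omega),\label{expI}\\
2E(u)&=2\sum_kE(Q_{c_k^0})-2\sum_kc_k^0(w,U_k)+\int\big(w_x^2-pU^{p-1}w^2\big)
+O\big(\|w\|_{H^1}^3+\omega\big).\nonumber
\end{align}
As $d_1+\dots+d_k=c_k^0$, the linear terms cancel in $2E(u)+\sum d_jI_j$, and
\[
\cF=H+\frac1\lambda\sum_jI_j^2+O\big(\|w\|_{H^1}^3+\omega\big).
\]
By \eqref{expI}, $|I_j|\le C(\|w\|+\omega)$ and
$(w,U_j)=\frac12(I_j-I_{j+1})+O(\|w\|^2+\omega)$. Therefore
$\sum(w,U_j)^2\le\sum I_j^2+C(\|w\|^3+\omega)$. Lemma \ref{quad} and $\|w\|_{H^1}<\ka$ now give,
for $\ka$ small,
\begin{equation}\label{coer}
\frac\lambda4\|w\|_{H^1}^2-C\omega\le\cF\le C\big(\|w\|_{H^1}^2+\omega\big).
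\end{equation}

\step{Step 2. Monotonicity.}
Since $|I_j|\le C\ka$, we have $0\le d_j+2I_j/\lambda\le C$ for $\ka$ small. By the conservation
of energy and \eqref{mono},
\[
\dot\cF=\sum_j\Big(d_j+\frac2\lambda I_j\Big)\dot I_j\le C\omega .
\]
Integrating in time and using \eqref{coer} at times $0$ and $t$, we find
$\|w(t)\|_{H^1}^2\le C(\alpha^2+\omega(0)/\ka)$.
\end{proof}

\section{Proof of the asymptotic stability}

We keep the positions $x_j(t)$, now defined for all $t\ge0$, and adjust the speed of each
soliton separately, with the orthogonality condition of \cite{MMT}. The proof of the next
lemma is in the Appendix.

\begin{lemma}[Choice of the speeds]\label{speed}
There are $C^1$ functions $c_j$ on $[0,+\infty)$ such that, with $R_j=Q_{c_j(t)}(x-x_j(t))$ and
$n_j=\|\rho_j(u-R_j)\|$,
\begin{gather}
(u-R_j,R_j)=0,\qquad |c_j-c_j^0|+n_j\le C(\|w\|+\omega)\le C\ka,\label{corth}\\
|\dot x_j-c_j|\le Cn_j,\qquad |\dot c_j|\le Cn_j^2 .\label{cdot}
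\end{gather}
\end{lemma}

It follows that
\begin{equation}\label{Sj}
S_j:=\partial_tR_j+(\partial_x^2R_j+R_j^p)_x
=\dot c_j\,\partial_cQ_{c_j}(\cdot-x_j)-(\dot x_j-c_j)\partial_xR_j=O(n_j\rho_j^3).
\end{equation}

\subsection{Decay near each soliton}

\begin{proposition}[Time integrability]\label{integ}
For each $j$, \ $\displaystyle\int_0^{+\infty}n_j^2\,dt<+\infty$.
\end{proposition}

Fix $j$, and write $a=c_j^0$, $V=pQ_a^{p-1}$, $\cL=\cL_a=-\partial_x^2+a-V$. The proof rests on
the following linear estimate, in which $\ka$ does not appear.

\begin{lemma}[Linear estimate]\label{lin}
For each $\theta>0$ there is $K(\theta)$ such that, for all $T>0$, if
\[
\eta_t=\partial_x\cL\eta+b(t)Q_a'+f
\]
with $\eta\in C([0,T],H^1)$, $b\in C([0,T])$ and $f\in C([0,T],H^{-1})$, then
\[
\int_0^T\!\!\int\rho\eta^2\le\theta\int_0^T\|\eta\|_{H^1}^2
+K(\theta)\Big[\sup_{[0,T]}\|\eta\|^2
+\int_0^T\Big(\|\eta\|\,\|f\|_{H^{-1}}+(\eta,Q_a)^2+(\eta,Q_a')^2\Big)\Big].
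\]
\end{lemma}

\begin{proof}

\step{Step 1. The dual variable.}
For $M\ge1$, the operator $P=M+\partial_x^3-a\partial_x$ has symbol $M-i(\xi^3+a\xi)$, of modulus
at least $\max(M,|\xi|^3)$. So $P$ is an isomorphism $H^{s+3}\to H^s$, and $\partial_xP^{-1}$ has
norm at most $M^{-2/3}$ on $H^s$. We fix $M$ so large that
\[
M-\cL\partial_x=(1+V\partial_xP^{-1})P
\]
is an isomorphism $H^{s+3}\to H^s$ for $s=-4,-3,-1$. Then
\[
B=(M-\cL\partial_x)^{-1}\cL
\]
is bounded $H^{-2}\to H^{-1}$, $H^{-1}\to L^2$ and $H^1\to H^2$. We have $BQ_a'=0$. Since
$\cL\partial_x$ commutes with its resolvent, $B\,\partial_x\cL=\cL\partial_x\,B$ on $H^1$.
Consequently $v=B\eta$ belongs to $C([0,T],H^2)\cap C^1([0,T],H^{-1})$, and
\begin{equation}\label{dual}
v_t=\cL v_x+Bf .
\end{equation}

\step{Step 2. Martel's identity.}
Let $\mu=-Q_a'/Q_a=\sqrt a\tanh(\frac{p-1}2\sqrt a\,x)$, so that $\mu'>0$. For $v\in H^2$,
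\begin{equation}\label{martel}
2(\cL v_x,\mu v)=-D(v),\qquad\text{where}\quad D(v)=3\int\mu'(v_x+\mu v)^2 .
\end{equation}
This identity is from \cite{Ma} (see also \cite{MM08}); here is its proof. By density we may
take $v=qh$, with $q=Q_a$ and $h\in C_c^\infty$. Since $\mu v=-q'h$ and $\cL q'=0$, we have
$\cL(\mu v)=2q''h'+q'h''$. Hence
\begin{align*}
(v_x,\cL(\mu v))&=\int h\,(q'^2h')'+\int\big(2qq''h'^2+qq'h'h''\big)\\
&=\int\Big(-q'^2+2qq''-\frac12(qq')'\Big)h'^2=-\frac32\int\mu'q^2h'^2,
\end{align*}
and $qh'=v_x+\mu v$.

By \eqref{dual} and \eqref{martel}, $\frac d{dt}\int\mu v^2=-D(v)+2(\mu v,Bf)$. As $\mu$ is
bounded,
\begin{equation}\label{dissip}
\int_0^TD(B\eta)\le C\sup_{[0,T]}\|\eta\|^2+C\int_0^T\|\eta\|\,\|f\|_{H^{-1}} .
\end{equation}

\step{Step 3. Return to $\eta$.}
Let $G(\phi)=D(B\phi)+(\phi,Q_a)^2+(\phi,Q_a')^2$. This is a continuous nonnegative quadratic
form on $H^1$, so it is weakly lower semicontinuous. It vanishes only at $0$. Indeed, if
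$G(\phi)=0$, then $v=B\phi$ solves $v_x+\mu v=0$, that is, $v=\beta Q_a$ for some $\beta\in\R$.
Thus
\[
\cL\phi=(M-\cL\partial_x)\beta Q_a=M\beta Q_a .
\]
Since $\phi$ is orthogonal to $Q_a$ and $Q_a'$, we get $(\cL\phi,\phi)=0$, and $\phi=0$ by
\eqref{wein}.

We claim that for each $\theta>0$ there is $k$ such that
\begin{equation}\label{rellich}
\int\rho\phi^2\le\theta\|\phi\|_{H^1}^2+kG(\phi)\qquad\text{for all }\phi\in H^1 .
\end{equation}
If not, there are $\phi_k$ with $1=\int\rho\phi_k^2>\theta\|\phi_k\|_{H^1}^2+kG(\phi_k)$ for
$k=1,2,\dots$. A subsequence converges weakly in $H^1$ to some $\phi$ with $G(\phi)=0$. By
Rellich's theorem and the decay of $\rho$, $\int\rho\phi^2=1$, a contradiction.

The lemma follows from \eqref{rellich}, integrated in time, and \eqref{dissip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integ}]
Write $c=c_j(t)$, $n=n_j(t)$, and move to the frame of the $j$th soliton:
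\[
\e(t,x)=u(t,x+x_j(t))-Q_c(x),\qquad \eta=\zeta\e .
\]
The other solitons are left inside $\e$, where the weight $\zeta$ makes them negligible. By
\eqref{boot}, \eqref{tails} and \eqref{corth},
\begin{equation}\label{small}
\|\e\|_{H^1}\le C,\qquad \zeta|\e|\le C\ka\zeta+C\omega,\qquad
n^2\le\int\rho\eta^2\le\|\eta\|^2 .
\end{equation}
Note also that $|\zeta'|+|\zeta'''|\le C\ka\zeta$ and $|1-\zeta|\le\ka|x|$.

\step{Step 1. Virial estimate on $\e$.}
Apply Lemma \ref{kato} with $R=R_j$ and $g=\ka^{-1}\tanh\ka(x-x_j(t))$. Here
$g_x=\zeta^2(x-x_j)$ and $|g|\le|x-x_j|$. So
$g_x(U+R_j)+|g\,\partial_xR_j|\le C(\rho_j^2+\omega)$ by \eqref{tails}, and
$|\int g(u-R_j)S_j|\le Cn^2$ by \eqref{Sj}. We obtain
\[
\frac d{dt}\int\frac{\tanh\ka x}\ka\,\e^2\le-\int\zeta^2\Big(3\e_x^2+\frac\sigma2\e^2\Big)+Cn^2+C\omega .
\]
Since $\|\eta\|_{H^1}^2\le C\int\zeta^2(\e_x^2+\e^2)$ and $\int_0^\infty\omega\le C$, there is
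$C_1$, independent of $\ka$ and $T$, such that
\begin{equation}\label{vir}
\int_0^T\|\eta\|_{H^1}^2\le\frac{C_1}\ka+C_1\int_0^T\!\!\int\rho\eta^2 .
\end{equation}

\step{Step 2. The equation of $\eta$.}
By \eqref{gkdv},
\begin{gather*}
\e_t=(\cL\e+r)_x+(\dot x_j-c)Q_c'-\dot c\,\partial_cQ_c,\\
r=(\dot x_j-a)\e-\big((Q_c+\e)^p-Q_c^p-V\e\big).
\end{gather*}
Since $|\dot x_j-a|+|c-a|\le C\ka$, we have $|r|\le C(\ka+|\e|)|\e|$. So
$\|\zeta r\|\le C\ka\|\eta\|+C\omega$ by \eqref{small}. Multiplying the equation by $\zeta$ gives
$\eta_t=\partial_x\cL\eta+(\dot x_j-c)Q_a'+f$, with
\[
f=(3\zeta'\e_x+\zeta r)_x-\zeta'r+\big(\zeta'''-(a-V)\zeta'\big)\e
+(\dot x_j-c)(\zeta Q_c'-Q_a')-\dot c\,\zeta\,\partial_cQ_c .
\]
We have $\|\zeta'\e_x\|\le C\ka\|\eta\|_{H^1}$ and $\zeta Q_c'-Q_a'=O(\ka\rho^2)$. By
\eqref{corth}--\eqref{cdot}, $|\dot x_j-c|\le Cn$ and $|\dot c|\le C\ka n$. Hence
\begin{equation}\label{fbound}
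\|f\|_{H^{-1}}\le C\ka\|\eta\|_{H^1}+C\omega .
\end{equation}
Next, $(\e,Q_c)=0$ by \eqref{corth}, and $(\e,Q_a')=0$ by \eqref{boot} and the evenness of $Q_c$.
Therefore
\begin{equation}\label{almost}
|(\eta,Q_a)|+|(\eta,Q_a')|=|(\e,\zeta Q_a-Q_c)|+|(\e,(\zeta-1)Q_a')|\le C\ka n\le C\ka\|\eta\| .
\end{equation}

\step{Step 3. Conclusion.}
Use Lemma \ref{lin} with $\theta=1/(4C_1)$ in \eqref{vir}. By \eqref{small}, \eqref{fbound} and
\eqref{almost},
\[
\int_0^T\|\eta\|_{H^1}^2\le\frac{C_1}\ka+CC_1K(\theta)
+\Big(\frac14+CC_1K(\theta)\ka\Big)\int_0^T\|\eta\|_{H^1}^2 .
\]
Our last condition on $\ka$ is $CC_1K(\theta)\ka\le1/4$, for each $j$. This is legitimate because
$C$, $C_1$ and $K(\theta)$ do not depend on $\ka$. Then $\int_0^T\|\eta\|_{H^1}^2$ is bounded
uniformly in $T$, and $n\le\|\eta\|$.
\end{proof}

\subsection{Convergence in the region $x>c_1^0t/10$}

Let $R=\sum_{j=1}^NR_j$ and $z=u-R$.

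\begin{proposition}[Convergence on a half-line]\label{half}
As $t\to+\infty$, \ $\|z(t)\|_{L^2(x>2\sigma t)}\to0$.
\end{proposition}

\begin{proof}
For $T>0$, apply Lemma \ref{kato} with $g=\psi(x-\sigma t-\sigma T)$. Both $g$ and $g_x$ take
values in $[0,1]$. By \eqref{tails}, $\|\rho_jz\|\le n_j+C\omega$ and $\|S-\sum S_j\|\le C\omega$.
Using also \eqref{Sj}, we get
\[
\frac d{dt}\int gz^2\le C\Big(\sum_jn_j^2+\omega\Big)=:h(t).
\]
The function $h$ does not depend on $T$, and it is integrable by Proposition \ref{integ}. For
$0\le t_0\le T$, it follows that
\[
\frac12\int_{x>2\sigma T}z^2(T)\le\int\psi(x-\sigma t_0-\sigma T)\,z^2(t_0,x)\,dx+\int_{t_0}^{+\infty}h .
\]
For fixed $t_0$, the first term on the right tends to $0$ as $T\to+\infty$, by dominated
convergence. Then let $t_0\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{cdot} and Proposition \ref{integ}, $\dot c_j$ is integrable, so $c_j(t)$ has a limit
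$c_j^{+\infty}$. By \eqref{corth} and Proposition \ref{apriori},
$|c_j^{+\infty}-c_j^0|\le C\ka^{-1/2}(\alpha+e^{-\gamma_0L})$. We thus take $A_0=C\ka^{-1/2}$.
Since $Q_{c_j(t)}\to Q_{c_j^{+\infty}}$ in $L^2$ and $2\sigma\le c_1^0/10$, Proposition
\ref{half} gives the convergence in $L^2(x>c_1^0t/10)$.

Finally, $x_j(t)-2\sigma t\to+\infty$ by \eqref{boot}, and $\|z\|$ is bounded. Proposition
\ref{half} then shows that $n_j\le\|\rho_jz\|+C\omega\to0$. By \eqref{cdot},
$\dot x_j\to c_j^{+\infty}$.
\end{proof}

\section*{Appendix: Choice of the positions and of the speeds}

Each parameter is determined by one scalar equation. We write $a=c_j^0$, and note that
$u\in C^1(\R,H^{-2})$ by \eqref{gkdv}.

\medskip
\begin{proof}[Proof of Lemma \ref{pos}]
The function $\Phi_j(t,y)=\int u(t,x)Q_a'(x-y)\,dx$ is $C^1$. By \eqref{data}, for
$|y-x_j^0|\le1$,
\[
\Phi_j(0,x_j^0)=O(\alpha+\omega(0)),\qquad
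\partial_y\Phi_j(0,y)=\|Q_a'\|^2+O\big(\alpha+\omega(0)+|y-x_j^0|\big).
\]
So $\Phi_j(0,\cdot)$ has a simple zero $x_j(0)=x_j^0+O(\alpha+\omega(0))$. For $\alpha_0$ small
and $L_0$ large, $|x_j(0)-x_j^0|\le1/2$ and $\|w(0)\|_{H^1}\le C(\alpha+\omega(0))<\ka$. The
implicit function theorem continues these zeros as $C^1$ curves $x_j(t)$. Let $[0,T^*)$ be the
largest interval on which they can be continued with \eqref{boot} holding. There, \eqref{tails}
is valid and
\begin{equation}\label{nondeg}
\partial_y\Phi_j(t,x_j(t))=(u_x,\partial_xU_j)=\|Q_a'\|^2+O(\ka)\ge\tfrac12\|Q_a'\|^2 .
\end{equation}
Differentiating $(u,\partial_xU_j)=0$ in time gives, for any $c$,
\[
(\dot x_j-c)\,(u_x,\partial_xU_j)=(cu-u_{xx}-u^p,\partial_x^2U_j).
\]
The right-hand side vanishes if $u$ is replaced by $Q_c(\cdot-x_j)$. Subtracting this and moving
the derivatives onto $U_j$ yields \eqref{xdot}.

In particular $|\dot x_j-c_j^0|\le C\ka\le\sigma$, and so
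$|x_j(t)-x_j^0-c_j^0t|\le\frac12+\sigma t$. If $T^*<+\infty$, the $x_j$ extend continuously to
$T^*$, where \eqref{nondeg} still holds. The curves therefore continue past $T^*$, and maximality
forces $\|w(T^*)\|_{H^1}=\ka$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
The function $\Psi(t,c)=(u(t,\cdot+x_j(t))-Q_c,Q_c)$ is $C^1$. By \eqref{tails}, for $c$ near $a$,
\[
\Psi(t,a)=O(\|w\|+\omega),\qquad
\partial_c\Psi(t,c)=-(\partial_cQ_c,Q_c)+O(\ka+|c-a|).
\]
Thus $\partial_c\Psi\le-1/C$ on a fixed interval around $a$, and for $\ka$ small $\Psi(t,\cdot)$
has exactly one zero $c_j(t)$ in it. This zero is $C^1$ in $t$ and satisfies
$|c_j-a|\le C(\|w\|+\omega)$. With \eqref{tails}, this proves \eqref{corth}. The first bound in
\eqref{cdot} is \eqref{xdot} with $c=c_j(t)$.

For the second, let $c=c_j(t)$, $\e=u(t,\cdot+x_j)-Q_c$ and
$\mathcal N=(Q_c+\e)^p-Q_c^p-pQ_c^{p-1}\e=O(\e^2)$. By \eqref{gkdv},
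\[
\e_t=\big(\cL_c\e+(\dot x_j-c)\e-\mathcal N\big)_x+(\dot x_j-c)Q_c'-\dot c\,\partial_cQ_c .
\]
Differentiate $(\e,Q_c)=0$ in time. The term linear in $\e$ drops out because $\cL_cQ_c'=0$,
which leaves
\[
\dot c\,(Q_c-\e,\partial_cQ_c)=\big(\mathcal N-(\dot x_j-c)\e,\,Q_c'\big)=O(n_j^2).
\]
Since $(Q_c-\e,\partial_cQ_c)\ge1/C$ for $\ka$ small, we obtain $|\dot c_j|\le Cn_j^2$.
\end{proof}

\end{document}
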